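\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of an Entropy Inequality\\ for Sums in Prime Cyclic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The lower bound of Madiman, Wang and Woo on the R\'enyi entropies of a sum of independent random variables modulo a prime is given a short, self-contained proof, for any number of summands and all orders. The proof rests on one induction, which cuts a convolution of sets into indicator functions whose rearrangements add up exactly to the extremal convolution. The theorems of Pollard and Lev, on which the original proof depends, are not assumed and come out as corollaries.
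\end{abstract}

\section{Introduction}

Fix an odd prime $p$ and put $G=\mathbb{Z}/p\mathbb{Z}$. If $X_1,\ldots,X_n$ are independent $G$-valued random variables with probability mass functions $f_1,\ldots,f_n$, then their sum has mass function $f_1\star\cdots\star f_n$, where
\[
f\star g\,(z)=\sum_{y\in G}f(y)g(z-y).
\]
Permuting the values of $f_i$ has no effect on the entropy of $X_i$, but it may change the entropy of the sum. Madiman, Wang and Woo \cite{MWW} built from rearranged pieces of the $f_i$ a mass function $R$, unaffected by such permutations, for which
\begin{equation}\label{eq:intro}
H_\alpha(f_1\star\cdots\star f_n)\ge H_\alpha(R)
\end{equation}
holds for the R\'enyi entropy of every order $\alpha\in[0,\infty]$. This note proves their theorem, stated in full as Theorem~\ref{thm:main}, from first principles.

\par\vspace{.1in}
\noindent{\bf Motivations.}
One reason to want a simple proof is that \eqref{eq:intro} has many uses. It contains the Cauchy--Davenport theorem, and it yields Littlewood--Offord bounds and a discrete entropy power inequality \cite{MWW}. It is also an ingredient in the recent sharp high-entropy bounds of H.~Wang \cite{Wang}.

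A second reason is that the known proof sits at the end of a long chain. Pollard strengthened the Cauchy--Davenport theorem, first for two sets \cite{Pol74} and then for several \cite{Pol75}. From this Lev \cite{Lev} deduced that a convolution of sets is majorized by a convolution of intervals. The argument of \cite{MWW} uses Lev's theorem to extend a rearrangement inequality of Hardy--Littlewood--P\'olya type \cite[Chapter X]{HLP} and to determine the shape of the rearranged convolutions. It then converts the rearrangement inequality back into majorizations and adds these up. Later work in $G$ also starts from Pollard's theorem; see Chervak, Pikhurko and Staden \cite{CPS}. Huczynska, Rakhmonov and Yip \cite{HRY} prove an analogue of Lev's theorem directly, by compression, but in $(\mathbb{Z}/2\mathbb{Z})^d$.

\par\vspace{.1in}
\noindent{\bf Our approach.}
We replace this chain by a pair of equalities. We find sets $S_j$ and weights $c_j\ge0$ such that
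\[
f_1\star\cdots\star f_n=\sum_j c_j1_{S_j}
\qquad\text{and}\qquad
R=\sum_j c_j1_{S_j^+},
\]
where $S^+$ is the centered interval of size $|S|$. The second equality shows the shape of $R$, and the two together give \eqref{eq:intro} by convexity. The sets come from a single recursion that is satisfied both by arbitrary sets and by intervals.

The ingredients are classical. The identity \eqref{eq:split} behind the recursion, and the translation that prepares for it, are taken from the proof of Pollard's two-set theorem \cite{Pol74}. Cutting a family of sums into blocks whose sizes follow the same recursion as in the extremal case is Kleitman's idea \cite{Kle}; Griggs \cite{Gri} used it for two-element sets of residues. Expansion into level sets is used in \cite{HLP,Lev,MWW}. Our statement about sets, Theorem~\ref{thm:sets}, is a reformulation of the results of \cite{Pol75,Lev}, for whose contents we rely on the accounts in \cite{CPS,HRY,MWW}. No new inequality is claimed.

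The saving comes from applying Pollard's identity to both sides at once. The usual proof of his two-set theorem carries a truncation level $t$, distinguishes cases according to the size of $t$, and checks the bound $t\min\{p,|A|+|B|-t\}$. Our induction has no truncation level and no bound to check. It treats $n$ sets as easily as two, and it makes a separate study of the unimodality of convolutions unnecessary.

\par\vspace{.1in}
\noindent{\bf Organization of this note.}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:main} states the results. Section~\ref{sec:app} recovers the inequalities of Lev and Pollard. The induction is carried out in Section~\ref{sec:sets}, and the entropy inequality is deduced in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Rearrangements and layers}

All functions on $G$ are nonnegative. From now on a set is identified with its indicator function, so a sum of sets is a sum of functions and never a sumset. Translation is written $\tau^cf(z)=f(z-c)$, and it satisfies $(\tau^cf)\star g=\tau^c(f\star g)$. For $1\le a\le p$ we put $[a]=\{0,1,\ldots,a-1\}\subseteq G$.

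\begin{defn}
An \emph{ordering} of $f$ is a listing $(z_1,\ldots,z_p)$ of $G$ along which $f$ is nonincreasing. We call $f$ \emph{centered} if
\[
\Big(0,\,1,\,-1,\,2,\,-2,\,\ldots,\,\tfrac{p-1}{2},\,-\tfrac{p-1}{2}\Big)
\]
is an ordering of $f$; in \cite{MWW} this is written $\mathfrak I^+\subseteq\mathfrak I(f)$. The unique centered function with the same multiset of values as $f$ is denoted by $f^+$, and $f^-(z)=f^+(-z)$.
\end{defn}

For a set $A$ of size $a\ge1$, the set $A^+$ consists of the first $a$ terms of this list:
\begin{equation}\label{eq:plus}
A^+=\tau^{-\lfloor (a-1)/2\rfloor}[a].
\end{equation}
Let $f^{[1]}\ge\cdots\ge f^{[p]}$ be the values of $f$, let $f^{[p+1]}=0$, and put $\lambda_r(f)=f^{[r]}-f^{[r+1]}$. An ordering of $f$ gives \emph{layers} $L_r=\{z_1,\ldots,z_r\}$, and telescoping shows that
\begin{equation}\label{eq:layers}
f=\sum_{r=1}^p\lambda_r(f)L_r,\qquad f^+=\sum_{r=1}^p\lambda_r(f)L_r^+ .
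\end{equation}
If $\lambda_r(f)>0$, then $L_r=\{z:f(z)\ge f^{[r]}\}$ does not depend on the ordering.

\begin{defn}[\cite{MWW}]\label{def:regular}
A function $f$ is \emph{$\triangle$-regular} if $f^-=f^+$. It is \emph{$\square$-regular} if $f^-=\tau^{-1}f^+$ and its support has even size, possibly zero.
\end{defn}

The first condition reads $f^{[2]}=f^{[3]},\ldots,f^{[p-1]}=f^{[p]}$, that is, $\lambda_r(f)=0$ for all even $r$. The second reads $f^{[1]}=f^{[2]},\ldots,f^{[p-2]}=f^{[p-1]}$ and $f^{[p]}=0$, that is, $\lambda_r(f)=0$ for all odd $r$. Hence every $f$ is the sum of the $\triangle$-regular and $\square$-regular functions
\begin{equation}\label{eq:decomp}
f_\triangle=\sum_{r\text{ odd}}\lambda_r(f)L_r,\qquad
f_\square=\sum_{r\text{ even}}\lambda_r(f)L_r .
\end{equation}
This is the decomposition used in \cite{MWW}, namely the only one whose two regular parts have a common ordering. Indeed, if $f=g+h$ and $g,h$ have a common ordering, then it is also an ordering of $f$, and $\lambda_r(f)=\lambda_r(g)+\lambda_r(h)$. Regularity of the parts then forces \eqref{eq:decomp}.

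\subsection{R\'enyi entropies}

For a probability mass function $f$ and $\alpha\in(0,1)\cup(1,\infty)$, put
\[
H_\alpha(f)=\frac{1}{1-\alpha}\log\sum_{z\in G}f(z)^\alpha .
\]
The remaining orders are the limits $H_0(f)=\log|\operatorname{supp}f|$, $H_1(f)=-\sum_zf(z)\log f(z)$ and $H_\infty(f)=-\log\max_zf(z)$, where $0\log0=0$.

\section{Main Results}\label{sec:main}

\begin{defn}
We say that $g$ is a \emph{stacking} of $f$, and write $f\lhd g$, if there are finitely many sets $S_j\subseteq G$ and numbers $c_j\ge0$ with
\[
f=\sum_jc_jS_j\qquad\text{and}\qquad g=\sum_jc_jS_j^+ .
\]
\end{defn}

The sets $S_j$ need not be nested. This is majorization in the form familiar from the Gale--Ryser theorem (see \cite{MOA}), although we do not use that theorem. Three properties follow at once from the definition.
\begin{itemize}
\item[(S1)] If $f\lhd g$, $f'\lhd g'$ and $c,c'\ge0$, then $cf+c'f'\lhd cg+c'g'$.
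\item[(S2)] If $f\lhd g$, then $\tau^cf\lhd g$ for every $c\in G$, since $S^+$ depends only on $|S|$.
\item[(S3)] If $f\lhd g$, then $g$ is centered, since every $S_j^+$ is.
\end{itemize}

For integers $1\le a_1,\ldots,a_n\le p$, define
\[
T(a_1,\ldots,a_n)=\tau^{-\lfloor d/2\rfloor}\big([a_1]\star\cdots\star[a_n]\big),
\qquad\text{where } d=\sum_{i=1}^n(a_i-1).
\]

\begin{thm}\label{thm:sets}
If $A_1,\ldots,A_n\subseteq G$ are nonempty sets of sizes $a_1,\ldots,a_n$, then
\[
A_1\star\cdots\star A_n\lhd T(a_1,\ldots,a_n).
\]
\end{thm}
\begin{proof}
This is proved in Section~\ref{sec:sets}.
\end{proof}

Now let $f_1,\ldots,f_n$ be probability mass functions on $G$, decomposed as $f_i=f_{i,\triangle}+f_{i,\square}$ by \eqref{eq:decomp}. Given a choice of signs
\[
\delta:\{1,\ldots,n\}\times\{\triangle,\square\}^n\to\{+,-\}
\]
and a word $\omega=(\omega_1,\ldots,\omega_n)\in\{\triangle,\square\}^n$, put
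\[
F^\delta_\omega=f_{1,\omega_1}^{\delta(1,\omega)}\star\cdots\star f_{n,\omega_n}^{\delta(n,\omega)} .
\]
Call $\delta$ \emph{valid} if $F^\delta_\omega$ is centered for every $\omega$.

\begin{thm}[Madiman, Wang and Woo]\label{thm:main}
A valid $\delta$ exists. The sum $R=\sum_\omega F^\delta_\omega$ is the same probability mass function for all valid $\delta$, and for every $\alpha\in[0,\infty]$,
\[
H_\alpha(f_1\star\cdots\star f_n)\ge H_\alpha(R).
\]
\end{thm}
\begin{proof}
This is proved in Section~\ref{sec:proof}.
\end{proof}

In the numbering of the arXiv version of \cite{MWW}, this is the main result, Theorem~3.4, together with Theorem~3.5, which says that $R$ does not depend on $\delta$.

\section{Applications}\label{sec:app}

For the applications of Theorem~\ref{thm:main} we refer to \cite{MWW}. Here we record that the two inequalities underlying its original proof follow from Theorem~\ref{thm:sets}. Neither is used later.

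\begin{cor}[Lev \cite{Lev}, Pollard \cite{Pol75}]
Let $A_1,\ldots,A_n\subseteq G$ be nonempty sets of sizes $a_1,\ldots,a_n$. Put $F=A_1\star\cdots\star A_n$ and $E=[a_1]\star\cdots\star[a_n]$. Then for $1\le r\le p$ and $t\ge0$,
\[
\sum_{i=1}^rF^{[i]}\le\sum_{i=1}^rE^{[i]}
\qquad\text{and}\qquad
\sum_{z\in G}\min\{F(z),t\}\ge\sum_{z\in G}\min\{E(z),t\}.
\]
\end{cor}
\begin{proof}
By Theorem~\ref{thm:sets}, a translate of $E$ is a stacking of $F$. Apply Lemma~\ref{lem:convex} below, taking for $C$ the first $r$ points of an ordering of $F$, and $\Phi(u)=-\min\{u,t\}$.
\end{proof}

For $n=2$ and $t=1$, the second inequality is the Cauchy--Davenport theorem.

\section{Proof of Theorem~\ref{thm:sets}}\label{sec:sets}

We use induction on $N=a_1\cdots a_n$. Both sides are symmetric in the sets, so we may assume $a_1\ge\cdots\ge a_n$. If $a_1=p$, both sides equal $(N/p)\,G$, and $G^+=G$. If $a_i=1$ for all $i\ge2$, the left side is a translate of $A_1$ and the right side is $A_1^+$ by \eqref{eq:plus}. The claim holds in both cases, and the second includes $N=1$.

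In the remaining case, write $A,B,a,b$ for $A_1,A_2,a_1,a_2$, so that $2\le b\le a<p$. Take distinct $u,v\in B$. Since $p$ is prime, $v-u$ generates $G$. As $A$ is nonempty and proper, some $y\in A$ therefore has $y+v-u\notin A$. By (S2) we may translate $B$ by $y-u$. It then contains a point of $A$ and a point outside $A$, so $k=|A\cap B|$ satisfies
\[
1\le k<b\le a .
\]

With $P=A\setminus B$, $K=A\cap B$ and $Q=B\setminus A$, the identity $(P+K)\star(K+Q)=(P+K+Q)\star K+P\star Q$ becomes
\begin{equation}\label{eq:split}
A\star B=(A\cup B)\star(A\cap B)+(A\setminus B)\star(B\setminus A).
\end{equation}
Apply the same identity to the intervals $[a]$ and $\tau^{a-k}[b]$. Because $a+b-k=|A\cup B|\le p$, their union is $[a+b-k]$, their intersection is $\tau^{a-k}[k]$, and their differences are $[a-k]$ and $\tau^a[b-k]$. After cancelling $\tau^{a-k}$ we obtain
\[
[a]\star[b]=[a+b-k]\star[k]+\tau^k\big([a-k]\star[b-k]\big).
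\]
Convolve this with $[a_3],\ldots,[a_n]$ and apply $\tau^{-\lfloor d/2\rfloor}$. Replacing $(a,b)$ by $(a+b-k,k)$ leaves $d$ unchanged, while replacing it by $(a-k,b-k)$ lowers $\lfloor d/2\rfloor$ by exactly $k$. Hence, with $\mathbf a=(a_3,\ldots,a_n)$,
\begin{equation}\label{eq:rec}
T(a,b,\mathbf a)=T(a+b-k,k,\mathbf a)+T(a-k,b-k,\mathbf a).
\end{equation}

The products $(a+b-k)k$ and $(a-k)(b-k)$ are positive and add up to $ab$, so each is less than $ab$. The induction hypothesis therefore gives
\begin{align*}
(A\cup B)\star(A\cap B)\star A_3\star\cdots\star A_n&\lhd T(a+b-k,k,\mathbf a),\\
(A\setminus B)\star(B\setminus A)\star A_3\star\cdots\star A_n&\lhd T(a-k,b-k,\mathbf a).
\end{align*}
Add these relations using (S1). By \eqref{eq:split} and \eqref{eq:rec}, the result is the claim. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first check that stacking cannot decrease convex sums, and then show that $R$ is a stacking of $f_1\star\cdots\star f_n$.

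\subsection{Stacking and convex sums}

The next lemma is the convexity inequality of Hardy, Littlewood, P\'olya and Karamata (see \cite{HLP,MOA}) in our setting. We include its proof.

\begin{lem}\label{lem:convex}
If $f\lhd g$, then $f$ and $g$ have the same total mass. Moreover, for every $C\subseteq G$ and every convex $\Phi:[0,\infty)\to\mathbb{R}$,
\[
\sum_{z\in C}f(z)\le\sum_{z\in C^+}g(z)
\qquad\text{and}\qquad
\sum_{z\in G}\Phi(f(z))\le\sum_{z\in G}\Phi(g(z)).
\]
\end{lem}
\begin{proof}
Both total masses equal $\sum_jc_j|S_j|$. The first inequality holds because
\[
|S_j\cap C|\le\min\{|S_j|,|C|\}=|S_j^+\cap C^+| .
\]
Taking $C=\{z:f(z)>t\}$ in that inequality gives, for every real $t$,
\[
\sum_{z\in G}\max\{f(z)-t,0\}\le\sum_{z\in C^+}(g(z)-t)\le\sum_{z\in G}\max\{g(z)-t,0\}.
\]
On the finitely many values of $f$ and $g$, the function $\Phi$ agrees with its piecewise linear interpolant. This interpolant is an affine function plus a nonnegative combination of functions $u\mapsto\max\{u-t,0\}$. The affine part contributes equally to both sides, so the second inequality follows.
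\end{proof}

\subsection{From sets to distributions}

Fix $\omega$, let $m$ be the number of its entries equal to $\square$, and put $g_i=f_{i,\omega_i}$. By \eqref{eq:decomp}, $g_1\star\cdots\star g_n$ is a nonnegative combination of convolutions $A_1\star\cdots\star A_n$ of layers. In each of them exactly $m$ of the sizes $a_i$ are even, so $d=2\sum_i\lfloor(a_i-1)/2\rfloor+m$. In view of \eqref{eq:plus}, Theorem~\ref{thm:sets} then reads
\[
A_1\star\cdots\star A_n\lhd\tau^{-\lfloor m/2\rfloor}\big(A_1^+\star\cdots\star A_n^+\big).
\]
Summing over the layers with their weights, we get from (S1) and \eqref{eq:layers} that
\begin{equation}\label{eq:omega}
g_1\star\cdots\star g_n\lhd R_\omega,
\qquad\text{where }
R_\omega=\tau^{-\lfloor m/2\rfloor}\big(g_1^+\star\cdots\star g_n^+\big).
\end{equation}
In particular, $R_\omega$ is centered by (S3).

By Definition~\ref{def:regular}, changing a sign from $+$ to $-$ leaves a $\triangle$-factor as it is and applies $\tau^{-1}$ to a $\square$-factor. Giving the sign $-$ to exactly $\lfloor m/2\rfloor$ of the $\square$-factors thus makes $F^\delta_\omega=R_\omega$. Doing so for each $\omega$ produces a valid $\delta$.

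For an arbitrary $\delta$, the same observation shows that $F^\delta_\omega$ is a translate of $R_\omega$. If $\delta$ is valid, these two functions are centered and have the same multiset of values, so they are equal. Hence $R=\sum_\omega R_\omega$ for every valid $\delta$, and summing \eqref{eq:omega} over $\omega$ gives
\[
f_1\star\cdots\star f_n\lhd R .
\]

By Lemma~\ref{lem:convex}, $R$ is a probability mass function. Apply that lemma with $\Phi(u)=-u^\alpha$ if $0<\alpha<1$, with $\Phi(u)=u\log u$ if $\alpha=1$, and with $\Phi(u)=u^\alpha$ if $1<\alpha<\infty$. In each case it gives $H_\alpha(f_1\star\cdots\star f_n)\ge H_\alpha(R)$. Letting $\alpha\to0$ and $\alpha\to\infty$ gives the two remaining orders. \qed

\section{Conclusion}

The entropy inequality of \cite{MWW} comes down to the fact that convolutions of sets and centered convolutions of intervals split in the same way, by \eqref{eq:split} and \eqref{eq:rec}. The shape of the extremal distribution, the rule for choosing the signs, and the irrelevance of that choice all follow from this. Primality enters only once, to find a translate of one set that lies partly inside and partly outside another.

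\end{document}
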